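\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\rd}{\mathrm d}

\begin{document}

\title{HIDDEN COUPLINGS OF THE MINI-INSTANTON GAS\\
BEYOND THE SEMICLASSICAL APPROXIMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Branchina and Polonyi argued from a one-instanton calculation that irrelevant
operators can give $SU(2)$ gauge theory a hidden relevant coupling. We prove,
with no infrared cutoff and no dilute gas assumption, that for every $N\ge2$
there are reflection positive $SU(N)$ lattice actions with any finite number of
such couplings, and we determine their flow. Along it the mini-instantons
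become a Poisson gas independent of the remaining field. They multiply the
$\theta$ dependent partition function by an explicit factor and leave the law
of the long distance gauge field unchanged. The proof covers non degenerate
stable saddle points whose field strength has compact support.
\end{abstract}

\section{Introduction}

An operator of dimension higher than four is called irrelevant because its
effects at fixed energy disappear, order by order in the coupling, when the
cutoff $\Lambda$ is removed. This argument rests on an expansion around the
flat field. It is silent about solutions of size $1/\Lambda$, whose action
depends on every operator in the Lagrangian.

Branchina and Polonyi \cite{bp,bp2} studied such {\it mini-instantons} in
$SU(2)$ gauge theory, writing their action as $(1-h)8\pi^2/g^2$. From the
one-loop weight of a single instanton, with an infrared cutoff, they found that
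mini-instantons dominate for $h>5/11$. They proposed that $h$ is a hidden
relevant coupling, with the flow
\be
h=\frac5{11}+\frac{\kappa}{t},\qquad t=\ln\frac{\Lambda}{\Lambda_0},
\label{old}
\ee
where $\Lambda_0$ is the scale parameter of the theory. They left open whether
interactions among the instantons would impose a single scaling law on
topological and non topological observables \cite{bp2}.

The threshold is familiar from lattice dislocations \cite{disl}, and small
instantons have since been studied at length in axion models \cite{axion,nda}.
Those analyses are semiclassical or numerical. Poisson limits have been proved
for the vortices of finite gauge groups \cite{finite} and for instantons in a
double well \cite{shapiro}, where small fluctuations are absent or massive.
Here they are massless in perturbation theory. Moreover, near the threshold
the mini-instantons are a distance of order $1/\Lambda_0$ apart, and at that
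distance the theory is strongly coupled. We know of no earlier proof of a
dilute gas limit in this situation. We establish the following.

i) For every $N\ge2$ and every $K$ there is a smooth reflection positive action,
equal to Wilson's near flat fields, with stable mini-instantons of charges
$\pm1,\dots,\pm K$ and freely adjustable $h_1,\dots,h_K$.

ii) For any action and saddle point in the class defined in Sec.~2, the density
of mini-instantons in the interacting theory is asymptotic to its one-loop
value, prefactor included, uniformly in the volume. This fixes the flow
(\ref{flow}), which contains a term $\ln t/t$ absent from (\ref{old}).

iii) Along this flow the mini-instantons form a Poisson gas independent of the
rest of the field. The $K$ new parameters can be varied without changing the
long distance gauge field, so they cannot be absorbed into $g$. Above the
threshold the charge of the gas is unscreened and Gaussian.

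The main restriction is that the field strength of the saddle point vanishes
outside a bounded region. Our examples are constructed to have this property.
Solutions with power law tails, such as those considered in \cite{bp2}, are not
covered, and neither are fermions. We do not assume or prove that the rest of
the gauge field has a continuum limit.

In Sec.~2 we define the models and prove i). The density is computed in Sec.~3.
Sec.~4 contains the flow and the Poisson limit, and Sec.~5 the effects on
topological observables.

\section{$SU(N)$ on the lattice with compact saddle points}

We use lattice units on a periodic lattice of side $L$, with spacing
$1/\Lambda$. The weight relative to Haar measure is $\exp(-\beta\sum_Y s(Y))$,
where $\beta=1/g^2$ and $Y$ runs over the unit hypercubes. Wilson's action is
\be
s_W(Y)=\tfrac14\sum_{p\subset Y}\|1-U_p\|^2 ,
\ee
with the Hilbert--Schmidt norm. We allow any $C^2$ function $s$ of the links of
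$Y$ which is invariant under gauge transformations and the 384 symmetries of
$Y$, agrees with $s_W$ to second order at flat fields, and is positive
elsewhere. Thus $s-s_W$ consists of irrelevant operators, and
$cs_W\le s\le Cs_W$. The function $s$ may depend on $g$, provided it converges
in $C^2$ to a function of the same kind as $g\to0$. Positive constants $c,C$
are independent of $g$ and $L$.

Let $B$ be a cube of even side $\ell$, and $S_B=\sum_{Y\subset B}s(Y)$. The
links contained in $\partial B$ are denoted by $\omega$, and the other,
{\it interior}, links of $B$ by $u$. All limits are taken as $g\to0$, with $L$
any multiple of $2\ell$ such that $L\ge\ln\beta$. There is no upper bound on $L$.

A {\it species of mini-instantons} is a fixed compact gauge invariant
submanifold $\cO$ of configurations on $B$, flat on $\partial B$, on which
\be
S_B=E=8\pi^2(1-h)>0,\qquad \rd S_B=0,
\ee
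and normal to which the Hessian of $S_B$ in all the links of $B$ is positive
definite. We require the same for the limiting $s$. Gauging $\omega$ to $1$ and
setting $U=1$ outside $B$ gives a stable solution on the whole lattice, its
{\it flat continuation}.

The gauge group acts transitively on flat $\omega$, so
$\cO_0=\{u:(u,1)\in\cO\}$ is a compact manifold. If $B$ has $N_0$ interior sites
and $N_1$ interior links, put
\be
d=\dim\cO_0-(N^2-1)N_0,\qquad \nu=(N^2-1)(N_1-N_0).
\ee
Then $d$ counts the collective coordinates, and $\cO_0$ has codimension $\nu-d$.

We consider a finite list of species $\cO_i$ without redundancy: the flat
continuation of a member of $\cO_i$ shows no other species on $B$, and no
species on any other translate of $B$. Let $I_{x,i}$ be the event that the field
on the cube centred at $x$ is within distance $\delta$ of $\cO_i$. We fix
$\delta$ so small that flat continuations stay farther than $2\delta$ from all
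those other copies, and that
\be
S_B\ge E_i+c\,\dist(U,\cO_i)^2\quad\hbox{on }I_{x,i}.
\label{morse}
\ee
The density of the species is the probability $n_i=P(I_{x,i})$.

By a charge density $q_y$ we mean a translation covariant, gauge invariant
function of finite range. It should vanish at flat fields, be continuous there
and at the flat continuations, and sum to a constant $k_i$ on species $i$.

Here is a convenient version of the geometric charge \cite{luscher}, based on
the usual projector of an almost flat bundle \cite{cgm}. For vertices $v,v'$ of
$Y$, let $\bar U_{vv'}$ be the average transporter along shortest lattice paths,
and let $f_v(x)=\prod_\mu\cos\frac\pi2(x_\mu-v_\mu)$. The Hermitian matrix
$(f_vf_{v'}\bar U_{vv'})$ is a projector of rank $N$ when the field is flat.
When the plaquettes are small it is close to one, and we let $\mathsf P(x)$ be
its spectral projector on eigenvalues above $1/2$. We then set
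\be
q(Y)=\frac1{8\pi^2}\int_Y{\rm tr}\,(\mathsf P\,\rd\mathsf P\wedge\rd\mathsf P)^2 ,
\ee
and we put $q=0$ for other fields. This density is odd under reflections. The
projectors match on common faces, so $\sum q$ is a Chern number. For a finely
sampled smooth connection it is the continuum charge. Indeed, transporting a
vector from $x$ to each vertex $v$ with weight $f_v(x)$ embeds the original
bundle with a projector close to $\mathsf P$.

We now construct the examples. For $k=1,\dots,K$ take a smooth connection of
charge $k$ which is pure gauge outside a ball. Sample it finely inside a large
cube $B$, and gauge $\omega$ to $1$. A small generic change of the interior
links preserves the charge and produces fields $U^{(k)}$ with two properties.

(a) The numbers ${\rm Re\,tr}\,U^{(k)}_p$, for all $k$ and all
$p\not\subset\partial B$, are distinct and differ from $N$. We call them labels.

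(b) Each three dimensional face not in $\partial B$ has two plaquettes at a
common vertex whose holonomies have no nonzero common centralizer in $su(N)$.

\noindent
To see this, note that such a plaquette has at least two interior links, and
shares at most one link with any other plaquette. Such a face has an interior
vertex, and varying the links there gives two of its plaquettes arbitrary
holonomies. So (a) and (b) fail only on proper analytic subsets.

For $Y\subset B$, the {\it tile} $T=T(k,Y)$ is the orbit of $U^{(k)}|_Y$ under
gauge transformations and hypercube symmetries. By (a) the tiles are disjoint
compact manifolds which avoid the flat fields. Choose smooth invariant cutoff
functions $\eta_T$ and $\eta_0$ with disjoint supports, equal to $1$ near $T$ and
near the flat fields respectively. For arbitrary $E_k>0$ and $s_\infty>0$ put
\be
s=\eta_0s_W+\sum_T\eta_T\Bigl(\frac{E_k}{\ell^4}+\dist(\cdot,T)^2\Bigr)
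+\Bigl(1-\eta_0-\sum_T\eta_T\Bigr)s_\infty .
\label{model}
\ee
Its Feynman rules are those of Wilson's action to all orders.

The gauge orbit of $U^{(k)}$ is a local minimum of $S_B$ with value $E_k$. A null
vector of the Hessian is an infinitesimal gauge transformation on each
hypercube separately. On a common face the two generators differ by a
covariant constant, which vanishes by (b). They therefore form a single gauge
transformation of $B$, and the orbit is a species. Its stabilizer is discrete,
so $d=N^2-1$. The images under the symmetries of $B$ give 192 species of charge
$k$ and 192 of charge $-k$. The labels exclude redundancy.

No cheaper charged object can be assembled from the tiles. Suppose finitely
many hypercubes $Y'$ of $\mathbb Z^4$ carry tiles and the others are flat. Each
such $Y'$ comes with an isometry onto a hypercube of $B$. If a face of $Y'$ is not
mapped into $\partial B$, its labels force the neighbour across it to be a tile
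with the same $k$, and force the two isometries to agree on that face. The
oriented images of the tiles of type $k$ thus form a chain with boundary in
$\partial B$, that is, an integer multiple $m_kB$. Since $q$ is odd,
\be
\sum_Yq(Y)=\sum_k k\,m_k,\qquad \sum_Ys(Y)\ge\sum_k|m_k|E_k .
\ee
This completes the construction announced in i). Reflection positivity holds
for the whole class, as we recall next.

\section{The mini-instanton density without an infrared cutoff}

Let $\Theta$ be the reflection in a lattice hyperplane and its antipode. Given
the links in these planes, the two halves are independent mirror copies. Hence
$\langle\Phi\,\Theta\Phi\rangle\ge0$ for every real function $\Phi$ of one half,
gauge invariant or not. This implies the chessboard estimate \cite{fils}. If
$\Phi\ge0$ depends on a cube of side $j$, and $2j$ divides $L$, then
\be
\langle\Phi\rangle\le\Bigl\langle\prod\Phi'\Bigr\rangle^{(j/L)^4},
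\label{chess}
\ee
where the product is over the reflected copies $\Phi'$ that tile the torus.

We need a rough bound on partition functions, of the kind found in \cite{stab}.
Fixing a spanning tree and keeping the other links within $g$ of $1$ gives
$Z\ge c^{L^4}g^{(N^2-1)(3L^4+1)}$. Let $Z^W_\gamma$ be the partition function of
$\gamma s_W$, for fixed $\gamma>0$. Retain only the $3L^3(L-1)$ temporal
plaquettes between times $0$ and $L-1$, and integrate the spatial links from the
last slice downwards. Each plaquette gives at most $Cg^{N^2-1}$. As
$L\ge\ln\beta$, we obtain the first of the bounds
\be
Z^W_\gamma/Z\le C^{L^4},\qquad
\bigl\langle e^{\gamma\beta s_W(Y)}\bigr\rangle\le C .
\label{rough}
\ee
The second follows from it and (\ref{chess}) when $2\gamma s_W\le s$.

\medskip\noindent{\it The weight at fixed boundary field.}
Fix one species, centre $B$ at the origin, and write $I$ for the event and
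$w=g^{-d}e^{-\beta E}$. On a finite simply connected complex, every loop is a
product of conjugated plaquettes. In a tree gauge the distance of each link
from $1$ is therefore at most a constant times the largest $\|1-U_p\|$. Use such
a gauge on $\partial B$ and write $\omega=e^{ga}$, with $a$ of least norm.

If $(u,\omega)$ is at distance $\rho$ from $(u',\omega')\in\cO$, the plaquettes of
$\omega$ are within $C\rho$ of $1$, so $g|a|\le C\rho$. A gauge transformation
within $C\rho$ of the identity then takes $\omega'$ to $1$. Hence
$\dist(u,\cO_0)\le C\rho$ as well. With (\ref{morse}) this gives
\be
Z(I|\omega):=\int du\,1_I\,e^{-\beta S_B}\le Cg^\nu w\,e^{-c|a|^2}.
\label{upper}
\ee
Use tubular coordinates $u=\exp_m(g\xi)$, with $m\in\cO_0$ and $\xi$ normal. The
point $(m,1)$ is stationary in all the links, so Taylor's formula and dominated
convergence give
\be
\frac{Z(I|e^{ga})}{g^\nu w}\to\psi(a)=\int_{\cO_0}dm\int d\xi\,
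e^{-\frac12S_B''(m,1)[\xi,a]^2}>0,
\ee
uniformly for bounded $a$.

For the unrestricted integral $Z(\omega)$, extend the boundary tree to a
spanning tree of $B$. This leaves $\nu$ variables, and $S_B$ is bounded above and
below by multiples of $\dist(u,1)^2+g^2|a|^2$. In the same way
$g^{-\nu}Z(e^{ga})$ tends to a positive Gaussian integral $\psi_0(a)$. Let
$\ext D$ denote all links not interior to a cube $D$. We have shown that
\be
\frac1wP(I|\ext B)\to\varphi(a):=\frac{\psi(a)}{\psi_0(a)}
\quad\hbox{uniformly for bounded }a.
\label{laplace}
\ee

Large boundary fields must be controlled relative to the exponentially small
number $w$. For the action $\gamma s_W$ with $\gamma\le1$, the same gauge gives
$Z^W_\gamma(\omega)\ge cg^\nu e^{-C\gamma|a|^2}$, with $C$ independent of
$\gamma$. Choose $\gamma$ small. By (\ref{upper}), for $|a|\ge R$,
\[
Z(I|\omega)\le Cw\,e^{-cR^2}Z^W_\gamma(\omega).
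\]
Apply (\ref{chess}) to $I\cap\{|a|\ge R\}$ and use this inequality in every cube.
The integral of the product of the $Z_\gamma^W(\omega)$ over all the walls is
$Z^W_\gamma$. So (\ref{rough}) yields
\be
P(I,\ |a|\ge R)\le Cw\,e^{-cR^2}\qquad(R\ge0).
\label{tail}
\ee

\medskip\noindent{\it Insensitivity to distant fields.}
We next show that the law of $a$ does not depend on what happens far away. In
any fixed cube, (\ref{rough}) shows that in a tree gauge $U=e^{g\mathcal A}$,
with all moments of $\mathcal A$ bounded. Along a subsequence, $\rd\mathcal A$
converges in law to a closed $su(N)$ valued two-form $F$ on $\mathbb Z^4$ with
$\sup_p\mathbb E\|F_p\|^2<\infty$. The choice of tree is immaterial. Changing it
produces a common conjugation and an error tending to zero in probability,
and the law is invariant under conjugation.

Let $D_r=[-r,r]^4$. Let $\Pi_r$ be the orthogonal projector onto the forms
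$\rd\mathcal A$ with $\mathcal A$ supported on the interior links of $D_r$, and put
\be
F=X_r+H_r,\qquad X_r=\Pi_rF .
\ee
In a larger cube, choose a tree that restricts to a spanning tree of the
exterior of $D_r$. Given the exterior links, the law of the remaining interior
variables tends, by dominated convergence, to the Gaussian
$\exp(-\sum_p\|F_p\|^2)$. Hence $X_r$ is a centred Gaussian with covariance
$\frac12\Pi_r$ in each colour, and it is independent of $H_r$.

The $\Pi_r$ increase to a projector $\Pi$ on square summable forms, and
$X_{r'}-X_r$ has covariance $\frac12(\Pi_{r'}-\Pi_r)$ for $r'>r$. So at each
plaquette $X_r\to X$ and $H_r\to H$ in mean square. Here $X$ is the lattice
Maxwell field, of covariance $\frac12\Pi$, and $H$ is independent of $X$. This is
the standard decomposition of a Gaussian Gibbs state \cite{georgii}.

The form $H$ is closed and coclosed, so its components are harmonic. For any
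square integrable random variable $\zeta$, the function
$\mathbb E[\zeta H_{\mu\nu}(x)]$ is bounded and harmonic, hence constant.
Therefore $H_{\mu\nu}$ is independent of $x$. The columns of $\Pi$ are square
summable, so for $\mu\nu$ plaquettes $p,p'$ moving apart
\[
\mathbb E\,(F_p,F_{p'})\to\mathbb E\|H_{\mu\nu}\|^2 .
\]

Now let $p,p'$ be mirror images in a hyperplane normal to $\mu$. Transport $U_p$
to the hyperplane along a straight line, and let $\Phi$ be $g^{-1}$ times its
$su(N)$ part. The reflection reverses the orientation of $p$, so
$\langle(\Phi,\Theta\Phi)\rangle\to-\mathbb E\,(F_p,F_{p'})$. Reflection
positivity gives $\mathbb E\,(F_p,F_{p'})\le0$. It follows that $H=0$, and $F=X$
for every subsequence.

In the limit, $a$ is a linear function $a(F)$ of the plaquettes of $\partial B$.
Let $f$ be a continuous, compactly supported, conjugation invariant function of
$a$. Then $\langle f|\ext D_r\rangle$ converges in law to the average of
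$f(a(X_r+H_r))$ over $X_r$. Since $H_r\to0$ and $X_r\to X$,
\be
\lim_{r\to\infty}\limsup_{g\to0}
\Bigl\langle\bigl|\langle f|\ext D_r\rangle-\mathbb Ef(a(X))\bigr|\Bigr\rangle=0 .
\label{forget}
\ee

Take for $f$ the function $\varphi$, cut off continuously between $|a|=R$ and
$2R$. By (\ref{laplace}) and (\ref{tail}), it differs from $P(I|\ext B)/w$ by at
most $Ce^{-cR^2}+o(1)$ in mean. Letting $R\to\infty$, we reach our first result.
{\it For every species, uniformly in the volume,
\be
n=A\,g^{-d}\,e^{-(1-h)8\pi^2/g^2}\,(1+o(1)),\qquad A=\mathbb E\,\varphi(a(X)),
\label{density}
\ee
and moreover}
\be
\lim_{r\to\infty}\limsup_{g\to0}\frac1n
\Bigl\langle\bigl|P(I|\ext D_r)-n\bigr|\Bigr\rangle=0 .
\label{key}
\ee
The one-loop constant $A$ is positive and independent of $\delta$. It is finite by
(\ref{tail}) with $R=0$.

\medskip\noindent{\it Mini-instantons are isolated.}
If an event $J$ depends only on $\ext B$, then (\ref{laplace}) and (\ref{tail})
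give $P(I\cap J)\le C_RwP(J)+Cwe^{-cR^2}$. Hence, given $I$, the exterior
plaquettes at bounded distance still tend to $1$ in probability. Also
$\dist(U|_B,\cO)\to0$ given $I$, because $A$ is independent of $\delta$. The
exterior of $B$ in a larger cube is simply connected. So, given $I$, the field in
any fixed cube approaches a flat continuation up to gauge. Writing
$\alpha=(x,i)$, we obtain, for $\alpha'\ne\alpha$ at fixed separation,
\be
P(I_\alpha\cap I_{\alpha'})=o(n_i),\qquad
\bigl\langle P(I|\ext B)^2\bigr\rangle=o(n).
\label{pair}
\ee
The first relation uses the absence of redundancy. The second holds because
its left side is at most $C_Rw^2+Cwe^{-cR^2}$.

\section{Flow of the couplings, several new relevant parameters}

Let the gauge coupling follow its usual two-loop trajectory,
\be
\frac{8\pi^2}{g^2}=\frac{11N}3\Bigl(t+\frac{51}{121}\ln2t\Bigr).
\ee
The density in units of $\Lambda_0^4$ is $ne^{4t}$. Substitution in
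(\ref{density}) shows that {\it it has a finite nonzero limit $\zeta$ if and only
if, for some real $\kappa$,
\be
h=1-\frac{12}{11N}-\frac3{11N}\Bigl(\frac d2-\frac{204}{121}\Bigr)\frac{\ln t}t
+\frac{\kappa+o(1)}t ,
\label{flow}
\ee
and then}
\be
\zeta=A\,2^{-204/121}\Bigl(\frac{11N}{24\pi^2}\Bigr)^{d/2}e^{11N\kappa/3}.
\ee
For the models (\ref{model}), with $N=2$ and $N=3$ respectively, the flow is
\be
h_k=\frac5{11}+\frac{135}{5324}\frac{\ln t}t+\frac{\kappa_k}t,\qquad
h_k=\frac7{11}-\frac{280}{1331}\frac{\ln t}t+\frac{\kappa_k}t .
\ee
Powers of $g$ were neglected in deriving (\ref{old}). Along that flow the
physical density behaves as $t^{d/2-204/121}$, and so tends to zero or infinity
for every integer $d$.

What do the parameters $\kappa$ control? Let $\Omega$ be a cube of sites, possibly
the whole torus, with $|\Omega|\to\infty$. Suppose that each $n_i|\Omega|$ has a
finite limit, as it does along (\ref{flow}) in a fixed physical volume. Let
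$\cM(U)$ be the set of $\alpha=(x,i)$, $x\in\Omega$, for which $I_\alpha$ occurs.
Let $P'$ be the measure conditioned on $\cM=\emptyset$, and let $\cP$ be a Poisson
process of intensity $n_i$ at each such $\alpha$.

Fix a small $\epsilon$. Choose $r>\ell/2$ so that the upper limit in (\ref{key})
is below $\epsilon$ for all species, and then an even $b\ge r/\epsilon$. Pack
$\Omega$ with a regular array of cubic {\it cells} of side $b$. Call $\alpha$
{\it inner} if $x+D_r$ lies in a cell. All but a fraction $O(\epsilon)$ of the
$\alpha$ are inner. So, except with probability $O(\epsilon)$, neither $\cM$ nor
$\cP$ contains any other point.

Let $\cE$ be the links interior to no cell. Given $\cE$, the cells are
independent. For inner $\alpha$, (\ref{key}) and Jensen's inequality give
\be
\langle|p_\alpha-n_i|\rangle\le\epsilon n_i,\qquad p_\alpha=P(I_\alpha|\cE).
\label{palpha}
\ee
Within one cell, compare the probabilities of no point, of each single point
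and of several points. The total variation distance between the conditional
law of the inner events and the Poisson law is at most
\be
\sum_\alpha|p_\alpha-n_i|+C\sum_{\alpha\ne\alpha'}P(I_\alpha\cap I_{\alpha'}|\cE)
+C\Bigl(b^4\sum_in_i\Bigr)^2 .
\label{tv}
\ee
By (\ref{palpha}) and (\ref{pair}), the sum of (\ref{tv}) over the cells has mean
$O(\epsilon)$.

We can therefore sample as follows. First draw $\cE$. Given $\cE$, draw the inner
events together with $\cP$, so that they agree except with probability
$O(\epsilon)$ and $\cP$ is independent of $\cE$. Given $\cE$, and independently of
that step, fill each cell from its law conditioned on having no inner event.
Call the resulting field $U''$. Finally, keep $U''$ in the empty cells and refill
the occupied ones from their laws conditioned on the events drawn. This gives
a field $U$ of law $P$, while $U''$ is independent of $\cP$.

Compare the law of $U''$ with $P$ conditioned on having no inner event. They
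agree given $\cE$, and their marginals on $\cE$ differ by the factor
$P(\hbox{no inner event}|\cE)/P(\hbox{no inner event})$. By (\ref{tv}) the
numerator is within $O(\epsilon)$, in mean, of $\exp(-|\Omega|\sum n_i)$, which is
bounded below. So the factor is within $O(\epsilon)$ of $1$ in mean. Excluding the
remaining events costs another $O(\epsilon)$. We may thus replace $U''$ by a field
of law $P'$, still independent of $\cP$, with error probability $O(\epsilon)$.

This is the main result. {\it For every $\epsilon>0$ there is a $b$ such that, for
small $g$, a field $U$ of law $P$, a field $U'$ of law $P'$ and the Poisson process
$\cP$ can be realized together, with $\cP$ independent of $U'$, so that with
probability at least $1-\epsilon$}
\be
\cM(U)=\cP,\qquad U=U'\ \hbox{ outside cubes of side $b$ around the points of }\cP.
\label{couple}
\ee

In particular, take any prescribed set of $o(|\Omega|)$ links. The probability
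that $\cP$ comes within $b$ of it tends to zero. Therefore
\be
\langle\Phi\rangle-\langle\Phi\rangle'\to0,
\label{same}
\ee
uniformly over functions $|\Phi|\le1$ of those links. An important example is the
decimated field, whose links are the transporters along the edges of a
sublattice of spacing $j$, where $j\to\infty$ as slowly as we like. Its whole law
is asymptotically the same under $P$ and $P'$. This covers Wilson loops and
other bounded observables formed from it after any amount of smoothing.

Now add to the exponent the local term $-\sum_\alpha\tau_i1_{I_\alpha}$, with
$x\in\Omega$ and $\tau_i\ge0$. It raises $E_i$ by $g^2\tau_i$, that is, it lowers
$\kappa_i$ by $3\tau_i/11N$, and it leaves $P'$ exactly unchanged. The reweighting
factor is a bounded function of $\cM$ whose mean is bounded below. So
(\ref{couple}) and (\ref{same}) remain valid, with intensities $n_ie^{-\tau_i}$ and
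the same $P'$.

In the models (\ref{model}) this varies the $K$ densities independently while the
long distance field stays the same. {\it The $\kappa_k$ are thus $K$ independent
relevant parameters in addition to $g$.} For compact mini-instantons, the
question raised in \cite{bp2} has a negative answer: interactions do not tie the
two kinds of observables to one scaling law.

\section{Effects induced by the mini-instantons}

Reflection positivity makes the correlator of the topological density negative
at separated points, so a positive susceptibility requires contact terms.
Seiler and collaborators have stressed that general principles leave these
terms free \cite{seiler}. We can now identify exactly what the hidden couplings
contribute to them.

Let $\theta_y$ be bounded, with nearest neighbour differences tending uniformly
to zero. In (\ref{couple}) the points of $\cP$ are far apart with probability
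tending to one. Near each of them $U$ approaches a flat continuation, by Sec.~3.
The field $U'$ approaches a flat field there, because it is independent of $\cP$
and $P'\le CP$. On the event (\ref{couple}), locality and continuity of $q$ give
\[
\sum_y\theta_yq_y(U)-\sum_y\theta_yq_y(U')-\sum_{(x,i)\in\cP}k_i\theta_x\to0
\]
in probability. Since $\epsilon$ is arbitrary, for $\Phi$ as in (\ref{same})
\be
\bigl\langle\Phi\,e^{i\sum\theta q}\bigr\rangle=
\exp\Bigl(\sum_in_i\sum_{x\in\Omega}(e^{ik_i\theta_x}-1)\Bigr)
\bigl\langle\Phi\,e^{i\sum\theta q}\bigr\rangle'+o(1).
\ee
Take the model (\ref{model}) on a torus of physical volume $V\Lambda_0^{-4}$, and
let $\zeta_k$ be the total limiting density of charge $k$. For constant $\theta$,
\be
\frac{Z(\theta)}{Z(0)}=
\exp\Bigl(-2V\sum_{k=1}^K\zeta_k(1-\cos k\theta)\Bigr)\frac{Z'(\theta)}{Z'(0)}+o(1).
\label{theta}
\ee
The hidden couplings act as a potential for $\theta$, with arbitrary positive
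$\zeta_1,\dots,\zeta_K$ and no derivative terms.

The error in (\ref{theta}) is additive, and we do not prove that
$Z'(\theta)/Z'(0)$ stays away from zero. Regardless of that, the exponential is the
limiting characteristic function of the mini-instanton charge
$Q_M=\sum_{(x,i)\in\cM}k_i$, and it determines every $\zeta_k$. The cumulant of
order $2m$ of this limit law is $2V\sum_kk^{2m}\zeta_k$.

We turn to the phase $1-12/11N<h<1$, where the number of mini-instantons in a
physical volume diverges and one might expect screening. Suppose, as in
(\ref{model}), that all $k_i\ne0$ and that the list is closed under reflections,
which reverse the charge. Put $\chi=\sum_ik_i^2n_i$, and let
$\chi|\Omega|\to\infty$. We use the cells of Sec.~4.

In each direction, split the coordinates of $\Omega$ into four classes: the
intervals $[jb+r,(j+1)b-r]$ inside cells, the corridors between them, and the
two end pieces. This divides $\Omega$ into at most $4^4$ product sets $\Gamma$, each
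an array of congruent boxes of bounded size. One of them is the set of inner
sites.

Any two parallel slabs of such an array are mirror images in a lattice
hyperplane, and their charges depend on opposite halves of the torus. The
charge is odd, so their correlation is not positive. Dropping cross terms in
each of the four directions in turn, and using (\ref{pair}) within a box, gives
\be
\langle Q_M(\Gamma)^2\rangle\le\sum_{\rm boxes}\langle Q_M({\rm box})^2\rangle
=\chi|\Gamma|\,(1+o(1)).
\ee
The sites that are not inner thus contribute $O(\epsilon)\chi|\Omega|$ in mean
square.

Let $M_D$ be the inner charge of a cell $D$, and $\bar M_D=\langle M_D|\cE\rangle$.
The latter is a function of the links of $\partial D$ and is again odd. The same
argument, with the second relation in (\ref{pair}), gives
\[
\Bigl\langle\Bigl(\sum_D\bar M_D\Bigr)^2\Bigr\rangle\le
\sum_D\langle\bar M_D^2\rangle=o(\chi|\Omega|).
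\]

There remains $\sum_D(M_D-\bar M_D)$. Given $\cE$, this is a sum of independent,
centred, uniformly bounded variables. By (\ref{palpha}) and (\ref{pair}), its
conditional variance differs from $\chi|\Omega|$ by $O(\epsilon)\chi|\Omega|$ in
mean. For $\Phi$ as in (\ref{same}), the cells that meet its links contribute
$o(\chi|\Omega|)$ to the variance, and the others are conditionally independent of
$\Phi$. Apply Lindeberg's theorem conditionally on $\cE$, and let $\epsilon\to0$.
{\it For every real $z$, however large the volume,}
\be
\frac{\langle Q_M^2\rangle}{\chi|\Omega|}\to1,\qquad
\Bigl\langle\Phi\,e^{izQ_M/\sqrt{\chi|\Omega|}}\Bigr\rangle
-e^{-z^2/2}\langle\Phi\rangle\to0 .
\ee
So the mini-instanton charge is not screened. It is asymptotically Gaussian and
independent of the decimated field, and its variance diverges in physical units
at exactly the rate given by (\ref{density}). For fixed $h<1-12/11N$, on the other
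hand, (\ref{density}) shows that a physical volume contains no mini-instanton of
that species with probability tending to one.

Finally, it was suggested in \cite{bp} that a hidden coupling might make $B+L$
violation observable. Our results lend this no support, since the couplings
found here multiply only functions of $\theta$. The electroweak vertex
\cite{thooft} contains twelve fermions and has dimension 18. Standard power
counting \cite{nda} gives it a coefficient $\Lambda^{-14}e^{-(1-h)8\pi^2/g^2}$, up
to powers of $g$, and this vanishes as the cutoff is removed for any $h<1$. This
last statement is a known estimate and is not among the results proved above.

\begin{thebibliography}{99}
\bibitem{bp} V. Branchina and J. Polonyi, {\it Instanton Induced Phenomena in the
Effective Standard Model}, hep-ph/9709276.
\bibitem{bp2} V. Branchina and J. Polonyi, {\it Mini-Instantons in $SU(2)$ Gauge
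Theory}, hep-th/9606160.
\bibitem{disl} M. L\"uscher, Nucl. Phys. B {\bf 200} (1982) 61;
D. J. R. Pugh and M. Teper, Phys. Lett. B {\bf 224} (1989) 159;
M. G\"ockeler, A. S. Kronfeld, M. L. Laursen, G. Schierholz and U.-J. Wiese,
Phys. Lett. B {\bf 233} (1989) 192.
\bibitem{axion} P. Agrawal and K. Howe, {\it Factoring the Strong CP Problem},
arXiv:1710.04213; C. Cs\'aki, M. Ruhdorfer and Y. Shirman, {\it UV Sensitivity of
the Axion Mass from Instantons in Partially Broken Gauge Groups},
arXiv:1912.02197.
\bibitem{nda} C. Cs\'aki, R. T. D'Agnolo, E. Kuflik and M. Ruhdorfer,
{\it Instanton NDA and Applications to Axion Models}, arXiv:2311.09285.
\bibitem{finite} S. Chatterjee, arXiv:1811.09770; S. Cao, arXiv:2001.05627;
M. P. Forsstr\"om, J. Lenells and F. Viklund, arXiv:2001.07453.
\bibitem{shapiro} J. Shapiro, {\it Instantons in a Double-Well are Poisson
Distributed}, arXiv:2608.23342.
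\bibitem{luscher} M. L\"uscher, Commun. Math. Phys. {\bf 85} (1982) 39.
\bibitem{cgm} A. Connes, M. Gromov and H. Moscovici, C. R. Acad. Sci. Paris
S\'er. I {\bf 310} (1990) 273.
\bibitem{fils} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon,
Commun. Math. Phys. {\bf 62} (1978) 1.
\bibitem{stab} S. Chatterjee, {\it The leading term of the Yang-Mills free
energy}, arXiv:1602.01222; P. A. Faria da Veiga and M. O'Carroll, {\it On
Thermodynamic and Ultraviolet Stability of Yang-Mills}, arXiv:1903.09829.
\bibitem{georgii} H.-O. Georgii, {\it Gibbs Measures and Phase Transitions}
(de Gruyter, 1988), Chap. 13.
\bibitem{seiler} E. Seiler, {\it Some more remarks on the Witten-Veneziano formula
for the $\eta'$ mass}, hep-th/0111125; M. Aguado and E. Seiler, {\it The clash of
positivities in topological density correlators}, hep-lat/0503015.
\bibitem{thooft} G. 't Hooft, Phys. Rev. Lett. {\bf 37} (1976) 8;
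Phys. Rev. D {\bf 14} (1976) 3432.
\end{thebibliography}

\end{document}
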